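\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Accelerated Asynchronous Primal-Dual Block Updating Methods\\ with Optimal Dependence on Unequal Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed optimization each worker holds one term of the objective, and some workers answer much more slowly than others. The standard complexity bounds multiply the number of iterations by the largest delay. In this paper, we determine the optimal running time when worker $j$ holds an $L_j$-smooth convex function and answers within time $\tau_j$. From a starting point at distance $R$ from a solution, the time needed for accuracy $\epsilon$ is
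\[
\Theta\Big(\max_j\tau_j+R\sqrt{\textstyle\sum_jL_j\tau_j^2/\epsilon}\Big).
\]
Thus the largest delay is paid only additively, and the rate is set by a root mean square of the delays. The upper bound is attained by a deterministic asynchronous primal-dual method with varying proximal weights. The lower bound holds for randomized methods. Our method converges linearly under strong convexity, and it adapts to unknown delays at a logarithmic cost. In addition, for convex problems on a network of $N$ nodes, it is optimal within a constant on every tree and within $O(\log N)$ on every graph, for every choice of latencies, computing speeds and smoothness constants.
\end{abstract}

\section{Introduction}
Large optimization problems are often stored on many machines, each of which can evaluate only its own part of the objective. The machines are rarely alike. Some compute slowly, some sit behind long links, and a synchronous method waits for the slowest of them in every iteration. Asynchronous methods remove the waiting. When the machines hold different data, however, their usual guarantees are still governed by the largest delay.

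In this paper, we study the problem
\begin{equation}\label{eq:prob}
\min_{x\in\RR^n}\ F(x)=\sum_{j=1}^N f_j(x)+g(x),
\end{equation}
where $f_j$ is convex with an $L_j$-Lipschitz gradient and is known only to worker $j$. The function $g$ is a closed convex regularizer known to the server. A request for a gradient of $f_j$ is answered within $\tau_j$ units of time. No similarity between the functions $f_j$ is assumed. Federated learning, estimation in sensor networks, and composite models whose terms have very different evaluation costs all take this form.

Nesterov's method, run synchronously, reaches accuracy $\epsilon$ in time $O(\tau+\tau R\sqrt{\sum_jL_j/\epsilon})$, where $\tau=\max_j\tau_j$ and $R$ bounds the initial distance to a solution. This is optimal if an adversary may place all the curvature on the slowest worker. Typically, though, each of many workers holds a small share of the objective. We ask for the optimal time as a function of the two vectors $(L_j)$ and $(\tau_j)$, and for its analogue on a given network.

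To answer this question, we first present an accelerated asynchronous primal-dual method (Algorithm~\ref{alg:main}) and give parameters for known bounds on the delays. We then give a parameter rule that needs no such bounds. Finally, we prove lower bounds for arbitrary networks.

\subsection{Related methods}
Our work draws on accelerated primal-dual block methods, on asynchronous and multi-rate methods, and on complexity theory for networks. We discuss these in turn.

\subsubsection*{Accelerated primal-dual block methods}
A related method is that of Xu and Zhang \cite{XZ} for linearly constrained programs. It changes the proximal weights from one iteration to the next. Once these are multiplied by the averaging weights, each increase is covered by strong convexity, so the distance terms still telescope and the rate improves from $O(1/t)$ to $O(1/t^2)$. For two blocks this device goes back to \cite{CP}. When $g$ is strongly convex, we apply it to a primal weight that is shared among the blocks. The weight of each dual block grows in a similar way, on that block's own clock.

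We also use the observation of Lan and Zhou \cite{LZ1,LZ2} that a gradient evaluation at an averaged point is a dual proximal step. As in \cite{LZ2,Cut,JRGS}, we pay for errors in predicted gradients with Bregman terms. Treating a delayed gradient as a prediction is familiar from online learning \cite{Fla}. The methods in \cite{XZ,LZ1,LZ2} sample blocks at random and use each answer at once. The asynchronous method in \cite{Xu} also samples blocks, and its $O(1/t)$ analysis uses a common bound on the delays.

\subsubsection*{Asynchronous and multi-rate methods}
Incremental aggregated gradient methods \cite{BHG,GOP} and their delay-tolerant versions \cite{MIM,Wu} solve \eqref{eq:prob} with stale gradients. They are not accelerated, and their progress is measured by the oldest gradient in use. Dependence on an average delay is known for stochastic gradient descent \cite{KSJ,MBEW}. Those results assume common or similar data, or a random assignment of jobs. Unequal delays in decentralized methods are studied, without acceleration, in \cite{EHM}.

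Accelerated gradient sliding \cite{LO} evaluates two smooth terms at different frequencies. Its recursive extension \cite{KB} handles more terms, with constants that grow exponentially in their number. The closest algorithm to ours is the multi-timescale primal-dual method of Zhang and Jaillet \cite{ZJ}. It updates dual blocks at prescribed rates and uses a mixture of proximal centers, as we do. Its bounds involve an average of the update periods, and its application to distributed optimization concerns nonsmooth objectives.

\subsubsection*{Lower bounds on networks}
For strongly convex problems, Scaman et al.\ \cite{Sca} found the optimal time in terms of the diameter of the network and in terms of the eigengap of a gossip matrix; see also \cite{KSR}. The first result takes the worst placement of curvature, and the second takes the worst graph with a given eigengap. They name delays and unequal computing speeds as a direction left open. Tyurin and Richt\'arik \cite{TR1,TR2} developed optimal time complexities for asynchronous stochastic methods. With heterogeneous data, the noise-free part of their bounds is proportional to the largest delay, and only the smoothness of the sum enters.

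Our hard instances extend Nesterov's chain \cite{Nes}, which was split between machines in \cite{AS,Sca}. We handle randomized methods by the random rotation technique of \cite{WS,WWSMS}.

\subsection{Contributions of this paper}
We show that the optimal time for \eqref{eq:prob} is $\Theta(\tau+R\sqrt{V/\epsilon})$, where $V=\sum_jL_j\tau_j^2$. No logarithmic factor separates the two bounds. To our knowledge, neither bound was known for general $(L_j)$ and $(\tau_j)$. The gain over the synchronous time can be a factor of order $\sqrt N$ even when all $L_j$ are equal. If $g$ is $\mu$-strongly convex, the method takes time $O((\tau+\sqrt{V/\mu})\log(1/\epsilon))$, and the term $\sqrt{V/\mu}\log(1/\epsilon)$ is necessary. Without any knowledge of the delays, time $O(\tau\log(2N\tau)+R\sqrt{V\log(2N)/\epsilon})$ suffices in the convex case.

There are two new ingredients. In the algorithm, the server sets aside part of its proximal weight whenever it uses a stale gradient, and recovers that weight when the gradient can be corrected. In the lower bound, each worker couples coordinates whose distance along a chain equals its delay, so all time scales contribute at once.

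On a network, the lower bound is expressed through the largest variance of a Lipschitz function of the nodes. It matches the upper bound within a constant on trees. On general graphs a factor $O(\log N)$ remains, and we do not close it. Throughout, gradients are exact and the size of messages is not charged.

\subsection{Nomenclature and basic facts}
\textbf{Notations.} We write $[N]=\{1,\ldots,N\}$, $\|\cdot\|$ for the Euclidean norm, and $f^*$ for the convex conjugate of $f$. A function is $L$-smooth if its gradient is $L$-Lipschitz. The optimal value of \eqref{eq:prob} is $F^*$. Logarithms are natural unless a base is shown. We have not tried to optimize numerical constants.

\textbf{Preparations.} We use two standard inequalities \cite[Theorem 2.1.5]{Nes}.

\begin{lemma}\label{lem:basic}
Let $f$ be convex and $L$-smooth on $\RR^n$. For all $w,w'$ and all $A,B>0$,
\begin{align}
\langle\nabla f(w),w-w'\rangle&\ge f(w)-f(w')+\frac1{2L}\|\nabla f(w)-\nabla f(w')\|^2,\label{eq:coco}\\
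(A+B)f\Big(\frac{Aw+Bw'}{A+B}\Big)&\ge Af(w)+Bf(w')-\frac L2\cdot\frac{AB}{A+B}\|w-w'\|^2.\label{eq:defect}
\end{align}
\end{lemma}

\textbf{Outline.} Section~\ref{sec:alg} describes the method and its convergence. Section~\ref{sec:adapt} treats unknown delays, and Section~\ref{sec:net} gives the complexity results for networks. Section~\ref{sec:ex} works out examples, and Section~\ref{sec:con} concludes. The proofs are in the appendices.

\section{Accelerated asynchronous primal-dual method}\label{sec:alg}
In this section, we view \eqref{eq:prob} as the saddle-point problem
\[
\min_x\max_{y_1,\ldots,y_N}\ g(x)+\sum_{j=1}^N\big(\langle x,y_j\rangle-f_j^*(y_j)\big).
\]
The server updates $x$ once per unit of time, and worker $j$ updates $y_j$ at its own pace. We let $\mu\ge0$ be a strong convexity modulus of $g$.

\subsection{The algorithm}
Worker $j$ reports at the end of iterations $0<k_{j,1}<k_{j,2}<\cdots$, which are not known in advance. We put $k_{j,i}=0$ for $i\le0$, and call
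\[
I_{j,i}=\{k_{j,i-1}+1,\ldots,k_{j,i}\}
\]
the $i$-th \emph{window} of worker $j$. It is empty for $i\le0$.

The server produces points $z^k$ with weights $a_k\ge0$. Let $A_k=a_1+\cdots+a_k$ and $A_0=0$. Each worker has an offset $B_j>0$, and we define
\begin{equation}\label{eq:dual}
C_{j,i}=B_j+A_{k_{j,i}},\qquad
w_{j,i}=\frac{B_jx^0+\sum_{k\le k_{j,i}}a_kz^k}{C_{j,i}},\qquad
y_{j,i}=\nabla f_j(w_{j,i}).
\end{equation}
At its $i$-th report, the worker hands in $y_{j,i-1}$ and receives $w_{j,i}$. For $i\ge1$, the vector $y_{j,i}$ maximizes
\[
\sum_{k\in I_{j,i}}a_k\big(\langle z^k,y\rangle-f_j^*(y)\big)-C_{j,i-1}\big(f_j^*(y)-\langle w_{j,i-1},y\rangle\big).
\]
It is therefore a dual proximal step with weight $C_{j,i-1}$. The strong convexity supplied by the first sum raises this weight to $C_{j,i}$, which resembles the growth of the weights in \cite{XZ}.

For $k\in I_{j,i}$, write
\[
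y_j^k=y_{j,i},\qquad \hat y_j^k=y_{j,i-2}.
\]
The server would like to use $y_j^k$ at iteration $k$, but it only has $\hat y_j^k$. It learns $y_j^k$ at report $i+1$. Until then it holds back an amount $\rho_{jk}$ of its proximal weight, which we call a \emph{deposit}. The deposits returned at the end of iteration $k$ are indexed by
\[
\cR_k=\{(j,l):\ k=k_{j,i}\text{ and }l\in I_{j,i-1}\text{ for some }i\}.
\]
The updates are
\begin{subequations}\label{eq:upd}
\begin{align}
z^k&=\argmin_z\ a_k\Big(\Big\langle\sum_j\hat y_j^k,z\Big\rangle+g(z)\Big)+\frac{\eta_{k-1}}2\|z-\hat z^{k-1}\|^2,\label{eq:upd-z}\\
\bar\eta_k&=\eta_{k-1}+\mu a_k-\sum_j\rho_{jk},\label{eq:upd-bar}\\
\eta_k&=\bar\eta_k+\sum_{(j,l)\in\cR_k}\rho_{jl},\qquad
\hat z^k=\frac1{\eta_k}\Big(\bar\eta_kz^k+\sum_{(j,l)\in\cR_k}\big(\rho_{jl}z^l-a_l(y_j^l-\hat y_j^l)\big)\Big).\label{eq:upd-hat}
\end{align}
\end{subequations}
We require $a_1>0$, and $\rho_{jk}>0$ whenever $a_k>0$. If $a_k=0$, we set $z^k=\hat z^{k-1}$ and $\rho_{jk}=0$, and we omit the terms belonging to such $k$ from all sums. The sums in \eqref{eq:upd-hat} can be accumulated, so the server stores a constant number of vectors per worker.

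\begin{algorithm}[h]\caption{Accelerated asynchronous primal-dual method for \eqref{eq:prob}}\label{alg:main}
\DontPrintSemicolon
\textbf{Initialization:} choose $x^0\in\dom g$ and $B_1,\ldots,B_N$, and collect all $\nabla f_j(x^0)$\;
Set $\hat z^0=x^0$ and $\eta_0=1$, and send $w_{j,0}=x^0$ to every worker\;
\For{$k=1,2,\ldots$}{
Choose $a_k$ and $\rho_{1k},\ldots,\rho_{Nk}$\;
Compute $z^k$ and $\bar\eta_k$ by \eqref{eq:upd-z} and \eqref{eq:upd-bar}, and let $x^k=A_k^{-1}\sum_{l\le k}a_lz^l$\;
From each worker $j$ with $k=k_{j,i}$, receive $y_{j,i-1}$, and send it $w_{j,i}$\;
Compute $\eta_k$ and $\hat z^k$ by \eqref{eq:upd-hat}\;
}
\end{algorithm}

\subsection{Technical assumptions}
\begin{assumption}\label{as:f}
Each $f_j$ is convex and $L_j$-smooth on $\RR^n$, with $L_j>0$. The function $g$ is proper, closed and $\mu$-strongly convex, with $\mu\ge0$.
\end{assumption}

\begin{assumption}\label{as:sol}
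Problem \eqref{eq:prob} has a solution $x^*$ with $\|x^0-x^*\|\le R$, and every window is finite.
\end{assumption}

\begin{assumption}\label{as:delay}
There are integers $\tau_j\ge1$ with $|I_{j,i}|\le\tau_j$ for all $i$ and $j$. We write $\tau=\max_j\tau_j$ and $V=\sum_jL_j\tau_j^2$.
\end{assumption}

The third assumption is needed only for explicit rates. Under it, the initialization takes time at most $\tau$. Any strong convexity of the $f_j$ can be moved into $g$ by subtracting and adding a quadratic.

\subsection{Convergence results}
The deposits outstanding during iteration $k$ are indexed by
\[
\cO_k=\{(j,l):\ l\le k,\text{ and }k\in I_{j,i},\ l\in I_{j,i-1}\cup I_{j,i}\text{ for some }i\}.
\]
By induction on \eqref{eq:upd},
\begin{equation}\label{eq:mass}
\bar\eta_k+\sum_{(j,l)\in\cO_k}\rho_{jl}=1+\mu A_k.
\end{equation}
So the total primal weight also grows exactly as fast as strong convexity allows. For a point $x$, let $E_0(x)=\frac12\|x^0-x\|^2$ and
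\[
E_k(x)=\frac{\bar\eta_k}2\|z^k-x\|^2+\sum_{(j,l)\in\cO_k}\frac{\rho_{jl}}2\|\zeta_j^l-x\|^2,
\qquad \zeta_j^l=z^l-\frac{a_l}{\rho_{jl}}(y_j^l-\hat y_j^l).
\]
We begin with the effect of one iteration of the server and of one window of a worker.

\begin{lemma}[One-iteration analysis]\label{lem:iter}
Under Assumptions \ref{as:f} and \ref{as:sol}, suppose that $\bar\eta_l>0$ for $1\le l<k$. Then for every $x\in\dom g$,
\[
a_k\Big(\Big\langle\sum_jy_j^k,z^k-x\Big\rangle+g(z^k)-g(x)\Big)\le E_{k-1}(x)-E_k(x)+\sum_j\frac{a_k^2}{2\rho_{jk}}\|y_j^k-\hat y_j^k\|^2.
\]
\end{lemma}

\begin{lemma}[One-window analysis]\label{lem:win}
Under Assumptions \ref{as:f} and \ref{as:sol}, for all $j$, all $i\ge1$ and all $x$,
\begin{align*}
\sum_{k\in I_{j,i}}a_k\langle y_j^k,z^k-x\rangle\ge{}&C_{j,i}\big(f_j(w_{j,i})-f_j(x)\big)-C_{j,i-1}\big(f_j(w_{j,i-1})-f_j(x)\big)\\
&+\frac{C_{j,i-1}}{2L_j}\|y_{j,i}-y_{j,i-1}\|^2.
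\end{align*}
\end{lemma}

If the deposits are large enough, the last term of the second lemma pays for the last term of the first. This gives a rate for any sequence of reports.

\begin{theorem}\label{thm:gen}
Under Assumptions \ref{as:f} and \ref{as:sol}, suppose that the parameters of Algorithm~\ref{alg:main} satisfy
\begin{subequations}\label{eq:cond}
\begin{align}
\sum_jL_jB_j&\le\frac1{32},\label{eq:c1}\\
\sum_{k\in I_{j,i}}\frac{a_k^2}{\rho_{jk}}&\le\frac{C_{j,i-2}}{4L_j}\qquad\text{for all }j\text{ and }i\ge1,\label{eq:c2}\\
\sum_{(j,l)\in\cO_k}\rho_{jl}&\le\frac{1+\mu A_k}2\qquad\text{for all }k\ge1.\label{eq:c3}
\end{align}
\end{subequations}
Then $F(x^t)-F^*\le R^2/A_t$ for every $t\ge1$.
\end{theorem}

We next choose parameters that meet these conditions.

\begin{proposition}\label{prop:par}
Under Assumption \ref{as:delay}, let
\[
\alpha=\frac1{512V},\qquad \kappa=\min\Big\{\sqrt{\mu\alpha},\frac1{4\tau}\Big\},\qquad s_k=\frac{\sinh(\kappa k)}{\kappa},
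\]
with $s_k=k$ if $\kappa=0$. Then \eqref{eq:cond} holds for
\begin{equation}\label{eq:par}
A_k=\alpha s_k^2,\qquad B_j=\alpha\tau_j^2,\qquad \rho_{jk}=\frac{4L_j\tau_ja_k^2}{C_{j,i-2}}\quad(k\in I_{j,i}).
\end{equation}
\end{proposition}

\begin{theorem}[Accelerated convergence]\label{thm:rate}
Under Assumptions \ref{as:f} through \ref{as:delay}, Algorithm~\ref{alg:main} with parameters \eqref{eq:par} satisfies
\[
F(x^t)-F^*\le\frac{512R^2\sum_jL_j\tau_j^2}{t^2}\qquad\text{for all }t\ge1.
\]
If $\mu>0$, it also satisfies $F(x^t)-F^*\le\mu R^2/\sinh^2(\kappa t)$.
\end{theorem}

\section{Adapting to unknown delays}\label{sec:adapt}
In this section, the server knows the constants $L_j$ but nothing about future reports. We run Algorithm~\ref{alg:main} with $\mu=0$ and let $A_k$ advance as far as the available weight permits. A greedy rule of this kind was used in \cite{Wu} for the step sizes of a non-accelerated method.

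Let
\[
\Lambda=\log(1+\sqrt N),\qquad\gamma=\frac1{20\Lambda},\qquad B_j=\frac1{32NL_j},
\]
and put $p_j(k)=k_{j,i-3}$ for $k\in I_{j,i}$. We take $A_k$ to be the largest number that is at least $A_{k-1}$ and satisfies
\begin{equation}\label{eq:rule}
\sum_jL_j\frac{(A_k-A_{p_j(k)})^2}{B_j+A_{p_j(k)}}\le\gamma.
\end{equation}
For $k\in I_{j,i}$, the deposit is
\begin{equation}\label{eq:dep}
\rho_{jk}=\frac{4\Lambda L_ja_k}{C_{j,i-2}}\bigg(A_k-A_{k_{j,i-1}}+\sqrt{\frac{\gamma C_{j,i-2}}{NL_j}}\bigg).
\end{equation}
Both formulas use only reports that precede iteration $k$.

\begin{theorem}[Adaptive convergence]\label{thm:adapt}
Under Assumptions \ref{as:f} and \ref{as:sol}, the rule \eqref{eq:rule}--\eqref{eq:dep} is well defined and gives $F(x^t)-F^*\le R^2/A_t$. Moreover, $A_t\ge A_t'$ for every nondecreasing sequence with $A_0'=0$ that satisfies \eqref{eq:rule} for the same reports. In particular, if Assumption \ref{as:delay} holds, then
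\[
F(x^t)-F^*\le\frac{2\cdot10^5\,\Lambda VR^2}{\big(t-\tau\log(N\tau)\big)^2}\qquad\text{for all }t>\tau\log(N\tau).
\]
\end{theorem}

The sequence $(A_t')$ may be chosen in hindsight. The theorem therefore also covers delays that drift over time or have no uniform bound.

\section{Optimal time complexity on a network}\label{sec:net}
In this section, we prove that the dependence on the delays cannot be improved. We work on an arbitrary network, of which the server--worker setting is a special case.

\subsection{The model}
A network is a connected graph on $[N]$ with nonnegative integer latencies on its edges. Let $d(j,v)$ be the shortest-path distance. Node $j$ needs an integer time $c_j\ge1$ to evaluate $f_j$ and $\nabla f_j$. Let $X$ be the ball of radius $R$ about $x^0=0$. We take $g(x)=\frac\mu2\|x\|^2$ on $X$ and $g=+\infty$ outside it.

At each time $t=0,1,\ldots$, every node may start one query at a point of $X$. The answer to a query started at node $j$ at time $t$ becomes visible at node $v$ at time $t+c_j+d(j,v)$. A query is a measurable function of a shared random seed and of the answers visible at its node when it starts. The output $\hat x\in X$ is formed in the same way at time $T$, at a node fixed in advance. Thus local arithmetic and message sizes are unrestricted, and queries may overlap in time.

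Let $T^*(\epsilon)$ be the least $T$ for which some algorithm has $F(\hat x)-F^*\le\epsilon$ with probability at least $2/3$, in every dimension and for all convex $L_j$-smooth functions $f_j$. The algorithm may depend on the dimension, the network and all the constants. The server--worker setting is the case $d\equiv0$ and $c_j=\tau_j$.

Three quantities describe the network:
\begin{align*}
\Delta&=\min_v\max_j\big(d(j,v)+c_j\big),\qquad
V_*=\min_v\sum_jL_j\big(2d(j,v)+c_j\big)^2,\\
W&=\max_\psi\sum_jL_j\big(4(\psi_j-\bar\psi)^2+c_j^2\big),\qquad\text{where }\bar\psi=\frac{\sum_jL_j\psi_j}{\sum_jL_j}.
\end{align*}
The maximum is over all $\psi\in\mathbb Z^N$ with $|\psi_j-\psi_v|\le d(j,v)$ for all $j,v$. The variance term in $W$ is a weighted form of the spread constant of \cite{ABS}.

\subsection{Complexity results}
\begin{theorem}[Time complexity]\label{thm:net}
Consider any network, any $L_1,\ldots,L_N>0$ and any $\epsilon>0$. If $\mu=0$, then
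\[
\max\bigg\{\Delta,\ \frac R{42}\sqrt{\frac W\epsilon}\bigg\}\le T^*(\epsilon)\le5\Delta+\bigg\lceil23R\sqrt{\frac{V_*}\epsilon}\bigg\rceil.
\]
If $0<\mu\le\sum_jL_j$, then
\[
\max\bigg\{\Delta,\ \frac1{17}\sqrt{\frac W\mu}\log\frac{\mu R^2}{2\epsilon}\bigg\}\le T^*(\epsilon)\le5\Delta+\bigg\lceil\Big(20\Delta+23\sqrt{\frac{V_*}\mu}\Big)\log\Big(1+2R\sqrt{\frac\mu\epsilon}\Big)\bigg\rceil.
\]
The upper bounds are attained deterministically by Algorithm~\ref{alg:main}.
\end{theorem}

It remains to compare $V_*$ with $W$.

\begin{proposition}\label{prop:geom}
On every network, $W\le V_*\le48^2(1+\lfloor\log_2N\rfloor)^2\,W$. On a tree, $V_*\le4W$. If $d\equiv0$, then $V_*=W$.
\end{proposition}

\begin{corollary}\label{cor:main}
Let $\mu=0$. In the server--worker setting,
\[
T^*(\epsilon)=\Theta\Big(\max_j\tau_j+R\sqrt{\textstyle\sum_jL_j\tau_j^2/\epsilon}\Big).
\]
On every tree, $T^*(\epsilon)=\Theta(\Delta+R\sqrt{V_*/\epsilon})$. On every other network this formula holds up to a factor $O(\log N)$. All implied constants are absolute.
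\end{corollary}

We add three remarks on the scope of these results.

\begin{remark}
For $\mu>0$, the bounds match in the same sense when $V_*\ge\mu\Delta^2$ and $\epsilon\le\mu R^2/4$. For better conditioned problems, the upper bound contains $\Delta\log(1/\epsilon)$ where the lower bound has only $\Delta$.
\end{remark}

\begin{remark}
If nearly all of $L=\sum_jL_j$ is split evenly between two nodes at distance $D$, then $W=\Omega(LD^2)$. This recovers the dependence on the diameter found in \cite{Sca}. That lower bound is therefore consistent with our faster rates for other placements of curvature.
\end{remark}

\begin{remark}
The logarithm in Proposition~\ref{prop:geom} cannot be removed. On a bounded-degree expander with unit times and equal $L_j$, the ratio $V_*/W$ has order $\log^2N$. On such graphs, gossip methods \cite{KSR} avoid this factor for unconstrained strongly convex problems.
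\end{remark}

\section{Examples}\label{sec:ex}
We illustrate the bounds analytically and report no numerical experiments. In the first three examples, $L_j=L/N$, so the smooth part of $F$ is an average of $L$-smooth functions. We write $H=R\sqrt{L/\epsilon}$ and assume $H\ge1$.

\textbf{One straggler.} Let one worker have delay $\lceil\sqrt N\rceil$ and the others delay $1$. Then $V=\Theta(L)$, and the optimal time is $\Theta(\sqrt N+H)$. The synchronous method has the bound $O(\sqrt N\,H)$.

\textbf{Many time scales.} Let $\tau_j=\lceil\sqrt{N/j}\rceil$ with $N\ge2$. Then $V=\Theta(L\log N)$, and the optimal time is $\Theta(\sqrt N+H\sqrt{\log N})$. Each group of workers with comparable delays contributes only $O(L)$ to $V$. A lower bound based on a single group would miss the factor $\sqrt{\log N}$.

\textbf{A network with a long tail.} Take a star and attach to its hub a path of $\lfloor N^{1/3}\rfloor$ nodes, with $N$ nodes in all and unit times. Then $V_*=\Theta(L)$, and the optimal time is $\Theta(N^{1/3}+H)$. The bound based on the diameter is $O(N^{1/3}H)$.

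\textbf{Sliding with many terms.} Given integers $n_j\ge1$, run Algorithm~\ref{alg:main} on one machine for $t=\max_jn_j$ iterations, with windows of length $\tau_j=\lceil t/n_j\rceil\le2t/n_j$. This uses at most $n_j$ gradients of $f_j$, and Theorem~\ref{thm:rate} gives
\[
F(x^t)-F^*\le2048R^2\sum_j\frac{L_j}{n_j^2}.
\]
Hence deterministic gradient sliding extends to any number of smooth terms with an absolute constant.

\section{Conclusions}\label{sec:con}
We have determined, up to absolute constants, the time needed to minimize a sum of smooth convex functions held by workers with unequal delays. The rate depends on $\sum_jL_j\tau_j^2$, and the slowest worker contributes only an additive term beyond that. The method that attains this rate lets strong convexity pay for growing proximal weights, and uses part of the primal weight to correct stale gradients. It is also optimal on trees and nearly optimal on all networks. The exact complexity on general graphs and the extension to stochastic gradients remain open.

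\appendix

\section{Technical proofs: Section \ref{sec:alg}}

\subsection{Proof of Lemma \ref{lem:iter}}
Put $\bar\eta_0=1$, $z^0=x^0$ and $\cO_0=\cR_0=\emptyset$. By \eqref{eq:upd-hat}, $\hat z^{k-1}$ is the weighted mean of $z^{k-1}$ and the points $\zeta_j^l$ with $(j,l)\in\cR_{k-1}$. Their weights are $\bar\eta_{k-1}$ and $\rho_{jl}$, which sum to $\eta_{k-1}$. Convexity of the squared norm gives
\begin{equation}\label{eq:merge}
\frac{\eta_{k-1}}2\|\hat z^{k-1}-x\|^2+\sum_{(j,l)\in\cO_{k-1}\setminus\cR_{k-1}}\frac{\rho_{jl}}2\|\zeta_j^l-x\|^2\le E_{k-1}(x).
\end{equation}
Note that $\cO_k$ consists of $\cO_{k-1}\setminus\cR_{k-1}$ and the pairs $(j,k)$. If $a_k=0$, the left side of \eqref{eq:merge} is $E_k(x)$, and we are done.

Otherwise, the objective in \eqref{eq:upd-z} is $(\eta_{k-1}+\mu a_k)$-strongly convex, so
\[
a_k\Big(\Big\langle\sum_j\hat y_j^k,z^k-x\Big\rangle+g(z^k)-g(x)\Big)\le\frac{\eta_{k-1}}2\|\hat z^{k-1}-x\|^2-\frac{\eta_{k-1}+\mu a_k}2\|z^k-x\|^2.
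\]
Expanding $\|\zeta_j^k-x\|^2$ gives, for each $j$,
\[
a_k\langle y_j^k-\hat y_j^k,z^k-x\rangle=\frac{\rho_{jk}}2\|z^k-x\|^2-\frac{\rho_{jk}}2\|\zeta_j^k-x\|^2+\frac{a_k^2}{2\rho_{jk}}\|y_j^k-\hat y_j^k\|^2.
\]
Add these relations and use \eqref{eq:upd-bar} and \eqref{eq:merge}. \qed

\subsection{Proof of Lemma \ref{lem:win}}
We drop the index $j$. By \eqref{eq:dual}, $\sum_{k\in I_i}a_kz^k=C_iw_i-C_{i-1}w_{i-1}$ and $\sum_{k\in I_i}a_k=C_i-C_{i-1}$. Hence
\[
\sum_{k\in I_i}a_k\langle y_i,z^k-x\rangle=C_{i-1}\langle y_i,w_i-w_{i-1}\rangle+(C_i-C_{i-1})\langle y_i,w_i-x\rangle.
\]
Apply \eqref{eq:coco} to the first inner product, and $\langle y_i,w_i-x\rangle\ge f(w_i)-f(x)$ to the second. \qed

\subsection{Proof of Theorem \ref{thm:gen}}
By \eqref{eq:mass} and \eqref{eq:c3}, $\bar\eta_k\ge1/2$ for all $k$. Fix $t$. The points $z^1,\ldots,z^t$ do not depend on which workers report at the end of iteration $t$. For the analysis, we may therefore assume that all of them do, say $t=k_{j,m_j}$. This only shortens the last window of each worker, so \eqref{eq:cond} remains true up to iteration $t$.

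First, we bound the error terms of Lemma~\ref{lem:iter}. Fix $j$ and let $D_i=\|y_{j,i}-y_{j,i-1}\|^2$, so that $D_0=0$. For $k\in I_{j,i}$ we have $\|y_j^k-\hat y_j^k\|^2\le2D_i+2D_{i-1}$. By \eqref{eq:c2} and the monotonicity of $C_{j,i}$ in $i$,
\begin{equation}\label{eq:err}
\sum_{k=1}^t\frac{a_k^2}{2\rho_{jk}}\|y_j^k-\hat y_j^k\|^2\le\sum_{i=1}^{m_j}\frac{C_{j,i-2}}{4L_j}(D_i+D_{i-1})\le\sum_{i=1}^{m_j}\frac{C_{j,i-1}}{2L_j}D_i.
\end{equation}

Second, we sum Lemma~\ref{lem:win} over $i\le m_j$, with $x=x^*$. Since $w_{j,m_j}=(A_tx^t+B_jx^0)/(A_t+B_j)$, inequality \eqref{eq:defect} gives
\begin{equation}\label{eq:dualsum}
\sum_{k=1}^ta_k\langle y_j^k,z^k-x^*\rangle\ge A_t\big(f_j(x^t)-f_j(x^*)\big)-\frac{L_jB_j}2\|x^t-x^0\|^2+\sum_{i=1}^{m_j}\frac{C_{j,i-1}}{2L_j}D_i.
\end{equation}

Now sum Lemma~\ref{lem:iter} over $k\le t$, and insert \eqref{eq:err} and \eqref{eq:dualsum}. The terms $D_i$ cancel. Using the convexity of $g$, condition \eqref{eq:c1}, and $E_t(x^*)\ge\frac14\|z^t-x^*\|^2$, we obtain
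\begin{equation}\label{eq:master}
A_t\big(F(x^t)-F^*\big)+\frac14\|z^t-x^*\|^2\le\frac{R^2}2+\frac1{64}\|x^t-x^0\|^2.
\end{equation}
This inequality involves only the actual iterates, and it holds for every $t\ge1$.

Finally, let $Z=\max_{1\le k\le t}\|z^k-x^*\|$. Then $\|x^k-x^0\|\le Z+R$ for $k\le t$. Applying \eqref{eq:master} at the index attaining $Z$ gives
\[
Z^2\le2R^2+\frac{(Z+R)^2}{16}\le2R^2+\frac{Z^2+R^2}8,
\]
so $Z\le2R$. The right side of \eqref{eq:master} is thus at most $(\frac12+\frac9{64})R^2\le R^2$. \qed

\subsection{Proof of Proposition \ref{prop:par}}
Condition \eqref{eq:c1} holds because $\sum_jL_jB_j=\alpha V=1/512$. Condition \eqref{eq:c2} holds because $|I_{j,i}|\le\tau_j$.

To check \eqref{eq:c3}, take $l\in I_{j,i}$ with $l\le k$. We have $a_l=\alpha(s_l^2-s_{l-1}^2)\le2\alpha s_l\cosh(\kappa l)$. Since $\kappa^2\le\mu\alpha$, also $\cosh^2(\kappa l)=1+\kappa^2s_l^2\le1+\mu A_k$. Therefore
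\[
a_l^2\le4\alpha A_l(1+\mu A_k).
\]
Let $p=k_{j,i-2}$. Then $l-p\le2\tau_j$ and $\kappa(l-p)\le1/2$. The addition formula and $\cosh(\kappa p)\le1+\kappa s_p$ give
\[
s_l=s_p\cosh(\kappa(l-p))+s_{l-p}\cosh(\kappa p)\le e^{\kappa(l-p)}s_p+s_{l-p}\le1.7s_p+2.1\tau_j.
\]
By the Cauchy--Schwarz inequality, $A_l\le8\alpha(s_p^2+\tau_j^2)=8C_{j,i-2}$. Hence $\rho_{jl}\le128\alpha L_j\tau_j(1+\mu A_k)$. At most $2\tau_j$ pairs in $\cO_k$ belong to worker $j$, so
\[
\sum_{(j,l)\in\cO_k}\rho_{jl}\le256\alpha V(1+\mu A_k)=\frac{1+\mu A_k}2.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:rate}}
By Theorem~\ref{thm:gen} and Proposition~\ref{prop:par}, the error is at most $R^2/(\alpha s_t^2)$. The first bound follows from $s_t\ge t$, and the second from $\kappa^2/\alpha\le\mu$. \qed

\section{Technical proofs: Section \ref{sec:adapt}}
We prove Theorem~\ref{thm:adapt} in four steps. We use twice the fact that $s\mapsto(A-s)^2/(B+s)$ is nonincreasing on $[0,A]$.

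\emph{The rule is well defined.} For $k=1$, it gives $A_1>0$. For $k\ge2$ we have $p_j(k-1)\le p_j(k)\le k-1$, so the choice $A_k=A_{k-1}$ satisfies \eqref{eq:rule}. The left side of \eqref{eq:rule} is continuous in $A_k$ and tends to infinity, so a largest choice exists.

\emph{The conditions \eqref{eq:cond} hold.} Condition \eqref{eq:c1} is immediate. Fix a window $I_{j,i}$, and write
\[
C=C_{j,i-2},\qquad \sigma_k=A_k-A_{k_{j,i-1}},\qquad \sigma^\circ=\sqrt{\gamma C/(NL_j)}.
\]
For $k$ in this window, \eqref{eq:rule} gives $L_j\sigma_k^2/C\le\gamma$, that is, $\sigma_k\le\sqrt N\sigma^\circ$. Also
\[
\frac{a_k}{\sigma_k+\sigma^\circ}\le\log\frac{\sigma_k+\sigma^\circ}{\sigma_{k-1}+\sigma^\circ}.
\]
The logarithms telescope, and we obtain \eqref{eq:c2}:
\[
\sum_{k\in I_{j,i}}\frac{a_k^2}{\rho_{jk}}=\frac C{4\Lambda L_j}\sum_{k\in I_{j,i}}\frac{a_k}{\sigma_k+\sigma^\circ}\le\frac C{4L_j}.
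\]
The deposits of this window up to iteration $k$ total at most
\[
\frac{4\Lambda L_j}C\sigma_k(\sigma_k+\sigma^\circ)\le6\Lambda\frac{L_j\sigma_k^2}C+\frac{2\Lambda\gamma}N.
\]
At iteration $k$, worker $j$ has at most two outstanding windows. Their values of $C$ are at least $B_j+A_{p_j(k)}$, and their values of $\sigma$ sum to at most $A_k-A_{p_j(k)}$. Summing over $j$ and using \eqref{eq:rule}, the outstanding deposits total at most $6\Lambda\gamma+4\Lambda\gamma=1/2$. This is \eqref{eq:c3}, and Theorem~\ref{thm:gen} applies.

\emph{Comparison.} Suppose that $A_l'\le A_l$ for $l<k$. If $A_k'\le A_{k-1}$, then $A_k'\le A_k$. Otherwise $A_k'>A_{p_j(k)}\ge A_{p_j(k)}'$ for all $j$. By the monotonicity noted above, $A_k'$ is an admissible choice in \eqref{eq:rule}, and again $A_k'\le A_k$.

\emph{Bounded delays.} Under Assumption \ref{as:delay}, $k-p_j(k)\le3\tau_j$. Let
\[
\nu=\sqrt{\frac\gamma{10^4V}},\qquad\phi(s)=\nu\tau\log\Big(1+\frac{e^{s/\tau}}{N\tau}\Big),\qquad A_k'=\phi(k)^2\quad(k\ge1).
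\]
We have $0<\phi'\le\nu$. Since $u/(1+u)\le\log(1+u)$, we also have $(\log\phi)'\le1/\tau$. If $p=p_j(k)\ge1$, the $j$-th term of \eqref{eq:rule} for $A'$ is at most
\[
L_j\big(\phi(k)-\phi(p)\big)^2\Big(1+\frac{\phi(k)}{\phi(p)}\Big)^2\le9(1+e^3)^2\nu^2L_j\tau_j^2\le4100\nu^2L_j\tau_j^2.
\]
If $p_j(k)=0$, then $k\le3\tau$ and $\phi(k)\le e^3\nu/N$. In that case the term equals $32NL_j^2\phi(k)^4$, which is at most $32e^{12}\nu^4L_j^2$. As $\sum_jL_j^2\le V^2$ and $\gamma<1$, the terms sum to at most $0.41\gamma+0.06\gamma^2\le\gamma$. The comparison now gives
\[
A_t\ge\phi(t)^2\ge\nu^2\big(t-\tau\log(N\tau)\big)^2\qquad\text{for }t>\tau\log(N\tau),
\]
which is the stated bound. \qed

\section{Technical proofs: Section \ref{sec:net}}
By the definition of $\Delta$ and the triangle inequality, $d(j,v)\le2\Delta$ and $c_j\le\Delta$ for all $j$ and $v$.

\subsection{Proof of Theorem \ref{thm:net}: upper bounds and the term $\Delta$}
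Run the server at a node $v$ attaining $V_*$. A request to node $j$ is answered after $\tau_j=2d(j,v)+c_j\le5\Delta$ units of time, so $V=V_*$. All query points lie in $X$, because they are convex combinations of $x^0$ and the $z^k$. The initialization takes time at most $5\Delta$. The upper bounds now follow from Theorem~\ref{thm:rate}, using $\sqrt{512}\le23$, $1/\kappa\le20\Delta+23\sqrt{V_*/\mu}$, and $\operatorname{arsinh}(u)\le\log(1+2u)$.

Next suppose that $T<\Delta$, and let $v$ be the output node. Some node $j$ has $d(j,v)+c_j>T$. By the triangle inequality, no answer of node $j$ can influence the output, either directly or through other queries. Take $f_j(x)=\pm Mx_1$ and let all other functions be zero. The law of $\hat x$ is the same for both signs. For one of them, $F(\hat x)\ge0$ with probability at least $1/2$, while $F^*\le-MR+\mu R^2/2$. Taking $M$ large shows that $T^*(\epsilon)\ge\Delta$. From now on we assume $T\ge\Delta$.

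\subsection{A family of hard instances}
Let $\psi$ attain $W$, shifted so that $\min_j\psi_j=0$. Put $h=\max_j\psi_j\le2\Delta$. Give node $j$ two \emph{link types} $e$, with
\[
\text{offsets }\ o_e=2\psi_j-h\pm c_j\qquad\text{and weights }\ \omega_e=L_j/4.
\]
Then $|o_e|\le3\Delta$. Summing over all $2N$ types, define
\[
\omega=\sum_e\omega_e=\frac12\sum_jL_j,\qquad\bar o=\frac1\omega\sum_e\omega_eo_e=2\bar\psi-h,\qquad Q=\sum_e\omega_e(o_e-\bar o)^2=\frac W2.
\]

Fix an integer $K\ge3T$, and consider two sequences $\xi=(\xi_p^+,\xi_p^-)_{p\in\mathbb Z}$. The entries with $1\le p\le K$ are variables, and they form a vector in $\RR^{2K}$. The entries with $p\le0$ are prescribed boundary values, and those with $p>K$ are zero. A link of type $e$ joins the positions $(p,+)$ and $(p+o_e,-)$. For $\delta\ge0$, let
\[
\chi_\delta(s)=\tfrac12\max\{|s|-\delta,0\}^2,\qquad
H_j^\delta(\xi)=\sum_{e\text{ of node }j}\omega_e\sum_p\chi_\delta\big(\xi_p^+-\xi_{p+o_e}^-\big),
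\]
where the inner sum runs over the links with at least one variable end.

The function $\chi_\delta$ is convex and $1$-smooth, and links of one type are disjoint. Each type therefore contributes a $2\omega_e$-smooth term, so $H_j^\delta$ is convex and $L_j$-smooth. Let
\[
\Psi(\xi)=\sum_jH_j^0(\xi)+\frac\mu2\|\xi\|^2,
\]
where the norm is taken over the variables. Let $\Xi$ be the ball of radius $R$ in $\RR^{2K}$. Let $\Xi_T$ consist of those $\xi\in\Xi$ that vanish for $p>T+h$.

\begin{lemma}\label{lem:hide}
Fix $K$, the boundary values, and $\epsilon'>0$. For every algorithm with deadline $T$, there is an instance on which, with probability at least $1/2$,
\[
F(\hat x)-F^*\ge\min_{\Xi_T}\Psi-\min_\Xi\Psi-\epsilon'.
\]
\end{lemma}

\begin{proof}
Let $\delta>0$ and $n>2K$. Draw $U\in\RR^{n\times2K}$ uniformly among the matrices with orthonormal columns, independently of the seed, and set $f_j(x)=H_j^\delta(U^\top x)$. Denote by $u_\iota$ the column of the variable at position $\iota$. For each node $v$, assign to all positions the levels
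\[
\theta_v(p,+)=p+\psi_v-h,\qquad\theta_v(p,-)=p-\psi_v.
\]
They have three properties:
\begin{enumerate}
\item[(i)] $|\theta_v(\iota)-\theta_j(\iota)|\le d(j,v)$ for every position $\iota$;
\item[(ii)] the two ends of a link of node $j$ have $\theta_j$-levels that differ by $c_j$;
\item[(iii)] $p-h\le\theta_v(p,\pm)\le p$.
\end{enumerate}

Consider an auxiliary run of the algorithm. In it, a query started at node $j$ at time $t$ is answered using only those links of node $j$ that have an end with $\theta_j\le t$. Let $J(v,t)$ be the set of variable positions with $\theta_v\le t$. We claim that, in this run, a query or output formed at node $v$ at time $t$ is a function of the seed and the columns indexed by $J(v,t)$.

We prove the claim by induction on $t$. An answer visible at $v$ at time $t$ comes from a query started at some node $j$ at a time $t'<t$ with $t'+c_j+d(j,v)\le t$. By the induction hypothesis and (ii), it depends only on the seed and the columns indexed by $J(j,t'+c_j)$. By (i), this set is contained in $J(v,t)$, which proves the claim.

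Let $x$ be such a query or output, and let $\iota\notin J(v,t)$ be a variable position. Given the seed and the columns indexed by $J(v,t)$, the column $u_\iota$ is uniform on the unit sphere of a subspace of dimension greater than $n-2K$. Hence $\EE\langle u_\iota,x\rangle^2\le R^2/(n-2K)$. Only the at most $NT$ queries started before time $T$ can affect the output. By Markov's inequality and a union bound, the event
\[
|\langle u_\iota,x\rangle|\le\delta/2\quad\text{for all these queries, the output, and all such }\iota
\]
fails with probability at most $8K(NT+1)R^2/(\delta^2(n-2K))$. We choose $n$ so that this is at most $1/2$.

On this event, consider a link omitted from an answer. Both its ends have level greater than $t\ge0$, so by (iii) neither has $p\le0$. Both ends therefore have absolute value at most $\delta/2$. The link contributes zero to the value and to the gradient. Thus all auxiliary answers are the true ones, and by induction the true run coincides with the auxiliary run.

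By (iii), the entries of $\xi=U^\top\hat x$ with $p>T+h$ then have absolute value at most $\delta/2$. Setting them to zero gives a point $\xi'\in\Xi_T$, with $\|\xi'\|\le\|\hat x\|$. As $\delta\to0$, the functions $H_j^\delta$ converge uniformly on $\Xi$ to the uniformly continuous functions $H_j^0$. So if $\delta$ is chosen small enough at the outset, then $F(\hat x)\ge\Psi(\xi')-\epsilon'$. On the other hand, $\chi_\delta\le\chi_0$ gives $F^*\le\min_\Xi\Psi$. Averaging over $U$ yields a fixed matrix for which the conclusion holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:net}: lower bound for $\mu=0$}
Take $K=18T$, and let all boundary values equal $b=R/\sqrt{36T}$. Links with no variable end then have equal ends, so we may sum over all $p\in\mathbb Z$.

Let $\xi\in\Xi_T$, and write $r_{e,p}=\xi_p^+-\xi_{p+o_e}^-$. For each $e$, at most $T+h+|o_e|\le6T$ of these numbers are nonzero. Since $\xi^-$ equals $b$ on the far left and $0$ on the far right,
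\[
\sum_pr_{e,p}=\sum_p(\xi_p^+-\xi_p^-)+b\,o_e.
\]
Multiply by $\omega_e(o_e-\bar o)$ and sum over $e$. The first term on the right drops out, and the Cauchy--Schwarz inequality gives
\[
bQ=\sum_e\sum_p\omega_e(o_e-\bar o)r_{e,p}\le\sqrt{6TQ}\,\sqrt{2\Psi(\xi)}.
\]
Hence $\min_{\Xi_T}\Psi\ge b^2Q/(12T)$.

Next, let $\varphi:\RR\to[0,1]$ equal $1$ on $(-\infty,3T]$ and $0$ on $[15T,\infty)$, and let it be affine in between. Put $\xi_p^+=b\varphi(p)$ and $\xi_p^-=b\varphi(p-\bar o)$. Since $|\bar o|\le3T$, these sequences take the prescribed values for $p\le0$ and for $p>K$. Also $\|\xi\|^2\le2Kb^2=R^2$.

For real $s$, we have $|\varphi(p)-\varphi(p+s)|\le|s|/(12T)$. Moreover $\sum_p|\varphi(p)-\varphi(p+s)|=|s|$, because $\varphi$ is monotone and $\sum_p\varphi'(p+s)=-1$ for almost every $s$. Taking $s=o_e-\bar o$ gives
\[
\sum_pr_{e,p}^2\le\frac{b^2(o_e-\bar o)^2}{12T},\qquad\text{and so}\qquad\Psi(\xi)\le\frac{b^2Q}{24T}.
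\]
Consequently,
\[
\min_{\Xi_T}\Psi-\min_\Xi\Psi\ge\frac{b^2Q}{24T}=\frac{WR^2}{1728T^2}.
\]
If $T<\frac R{42}\sqrt{W/\epsilon}$, this exceeds $\epsilon$. By Lemma~\ref{lem:hide} with $\epsilon'$ small, the algorithm then fails with probability at least $1/2$ on some instance. \qed

\subsection{Proof of Theorem \ref{thm:net}: lower bound for $\mu>0$}
Let $M(q)=\sum_e\omega_ee^{qo_e}$. Since $\cosh u\ge1+u^2/2$,
\[
M(q)M(-q)=\sum_{e,e'}\omega_e\omega_{e'}\cosh\big(q(o_e-o_{e'})\big)\ge\omega^2+q^2\omega Q.
\]
As $M(0)=\omega$, there is $q>0$ with $M(q)M(-q)=(\omega+\mu)^2$. Since $\mu\le2\omega$, it satisfies
\[
q^2\le\frac{2\omega\mu+\mu^2}{\omega Q}\le\frac{8\mu}W.
\]
Define $\tilde\xi_p^\pm=b^\pm e^{-qp}$ for all $p\in\mathbb Z$, where $b^\pm>0$ and $b^-/b^+=(\omega+\mu)/M(-q)$. Scale these sequences so that the entries with $p\ge1$ have norm $R$. By the choice of $q$,
\begin{equation}\label{eq:stat}
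(\omega+\mu)\tilde\xi_p^+=\sum_e\omega_e\tilde\xi_{p+o_e}^-,\qquad(\omega+\mu)\tilde\xi_p^-=\sum_e\omega_e\tilde\xi_{p-o_e}^+.
\end{equation}

Use the entries with $p\le0$ as boundary values, and let $\xi^K\in\Xi$ consist of the entries with $1\le p\le K$. By \eqref{eq:stat}, the gradient $\nabla\Psi(\xi^K)$ is nonzero only where a link reaches beyond $K$. This concerns at most $6\Delta$ coordinates, each of size $O(e^{-qK})$ as $K\to\infty$. For $\xi\in\Xi_T$, strong convexity gives
\[
\Psi(\xi)-\Psi(\xi^K)\ge\frac\mu2\sum_{T+h<p\le K}\big((\tilde\xi_p^+)^2+(\tilde\xi_p^-)^2\big)-2R\|\nabla\Psi(\xi^K)\|.
\]
As $K\to\infty$, the right side tends to $\frac\mu2R^2e^{-2q(T+h)}$, which is at least $\frac\mu2R^2e^{-6qT}$. If $T<\frac1{17}\sqrt{W/\mu}\log\frac{\mu R^2}{2\epsilon}$, this limit exceeds $\epsilon$, because $6\sqrt8<17$. Lemma~\ref{lem:hide}, with $K$ large and $\epsilon'$ small, completes the proof. \qed

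\subsection{Proof of Proposition \ref{prop:geom} and Corollary \ref{cor:main}}
Write
\[
L=\sum_jL_j,\qquad P=\min_v\sum_jL_jd(j,v)^2,\qquad S=\max_\psi\sum_jL_j(\psi_j-\bar\psi)^2.
\]
Then
\begin{equation}\label{eq:VW}
W=4S+\sum_jL_jc_j^2,\qquad V_*\le8P+2\sum_jL_jc_j^2.
\end{equation}
For all $\psi$ and $v$, we have $\sum_jL_j(\psi_j-\bar\psi)^2\le\sum_jL_j(\psi_j-\psi_v)^2\le\sum_jL_jd(j,v)^2$. This gives $W\le V_*$. The case $d\equiv0$ is immediate.

\emph{Trees.} Choose a weighted centroid $v$, so that each component $G$ of the tree with $v$ removed has $\sum_{j\in G}L_j\le L/2$. Give the components independent uniform signs, and let $\psi_j=\pm d(j,v)$ accordingly, with $\psi_v=0$. Paths between different components pass through $v$, so $\psi$ is admissible. By the Cauchy--Schwarz inequality,
\[
\EE\sum_jL_j(\psi_j-\bar\psi)^2=\sum_jL_jd(j,v)^2-\frac1L\sum_G\Big(\sum_{j\in G}L_jd(j,v)\Big)^2\ge\frac12\sum_jL_jd(j,v)^2.
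\]
Hence $P\le2S$, and \eqref{eq:VW} gives $V_*\le4W$.

\emph{General graphs.} We use Bourgain's random subsets \cite{Bou} and include the short argument. Let $m=1+\lfloor\log_2N\rfloor$. Draw $s$ uniformly from $[m]$, and form a set $Y$ by including each node independently with probability $2^{-s}$. Let $\psi_j=d(j,Y)$, or $\psi=0$ if $Y$ is empty. This $\psi$ is admissible.

Fix nodes $j,v$ with $D=d(j,v)>0$. For $0\le s\le m$, let $r_s$ be the least radius at which the closed balls about $j$ and $v$ both contain at least $2^s$ nodes, capped at $D/2$. Then $r_0=0$ and $r_m=D/2$.

Suppose that $r_s>r_{s-1}$. One of the two open balls of radius $r_s$ contains fewer than $2^s$ nodes. The closed ball of radius $r_{s-1}$ about the other node contains at least $2^{s-1}$ nodes, and these two balls are disjoint. Given $s$, the set $Y$ misses the first ball and meets the second with probability at least $\frac14(1-e^{-1/2})\ge\frac1{12}$. In that case $|\psi_j-\psi_v|\ge r_s-r_{s-1}$. Summing over $s$ gives $\EE|\psi_j-\psi_v|\ge D/(24m)$. Therefore
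\[
S\ge\frac1{2L}\sum_{j,v}L_jL_v\,\EE(\psi_j-\psi_v)^2\ge\frac P{2(24m)^2},
\]
and \eqref{eq:VW} gives $V_*\le(48m)^2W$.

Corollary~\ref{cor:main} follows by inserting these comparisons into Theorem~\ref{thm:net}. \qed

\end{document}
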